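\documentclass[a4paper,oneside,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\maptorus}[1]{\mathsf{S}{#1}}
\newcommand{\hpiso}{\textnormal{Homeo}_+^{\textnormal{iso}}}
\newcommand{\hporb}{\textnormal{Homeo}_+^{\textnormal{orb}}}
\renewcommand{\phi}{\varphi}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Phase and isotopy for shifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Boyle, Carlsen and Eilers that an orbit-preserving flow equivalence of the mapping torus of an irreducible shift of finite type is isotopic to the identity. The time by which such a map moves a point is continuous modulo one, and a single closing argument lifts it to a continuous real function. No discretization of the map is needed. The same argument shows that a flow equivalence which preserves the lengths of circles is isotopic to a conjugacy.
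\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns flow equivalences of a mapping torus which leave every orbit invariant. Boyle, Carlsen and Eilers proved that over an irreducible shift of finite type (SFT), every such map is isotopic to the identity \cite[Theorem 6.2]{bce}. They also showed that this can fail over a reducible SFT or a mixing sofic shift. Their theorem is basic to the study of the mapping class group of an SFT \cite[Theorem 3.1]{bc}. Our aim is to prove it directly from the definitions.

The proof in \cite{bce} begins by making the map combinatorial. The Parry--Sullivan argument \cite{ps} is used to isotope it to a flow code. The change of length under that code is locally constant, and a Liv\v{s}ic theorem shows it is a coboundary. A second isotopy then produces an automorphism of the shift, which is identified as a power of the shift, either by a theorem of Boyle and Krieger \cite{bk} or by following a dense orbit.

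We leave the map as it is. The time by which it moves a point is not obviously continuous, and on a periodic orbit it is not even uniquely defined. Modulo $1$, however, it is just the change in the circle coordinate of the mapping torus, which is continuous. So we only have to lift one circle-valued function to $\R$.

Section \ref{sec:flows} fixes definitions. In Section \ref{sec:isotopy} we construct the lift and prove the isotopy theorem (Theorem \ref{main}). In Section \ref{sec:conj} we obtain from the same two lemmas the result \cite[Theorem 6.1]{bce} on equivalences which preserve lengths of circles. None of the results we cite is used in these proofs.

The individual ingredients are familiar. Closing up pieces of a dense orbit and extending by uniform continuity is Liv\v{s}ic's method (\cite{livsic}; see \cite[Theorem 19.2.1]{kh}). The straight-line isotopy is that of \cite[Theorem 3.1]{bce}. Circle-valued functions have long been used to study flows and flow equivalence \cite{schwartzman,bh}. What we contribute is the observation that Liv\v{s}ic's method applies to the change of circle coordinate with no regularity beyond continuity, so that the reduction to flow codes and automorphisms can be omitted.

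There are analogous theorems in other settings. For aperiodic minimal actions, continuity of the displacement was proved by Kwapisz \cite{kwapisz}. For transitive Anosov flows, see \cite[Lemma 4.11]{fg} and the introduction to \cite{bg}.

\subsection*{Notation}
We write $\T=\R/\Z$, and $\|a\|$ for the distance from $a\in\T$ to $0$. Two sequences \emph{$r$-agree} if they have the same entries in coordinates $-r,\dots,r$.

\section{Flows and phase}\label{sec:flows}

Here we recall the objects involved and write a flow equivalence in coordinates.

\begin{definition}
Let $\sigma$ be a homeomorphism of a compact metric space $X$. The \emph{mapping torus} $\maptorus X$ is the quotient of $X\times\R$ by the identifications $(x,t+1)\sim(\sigma x,t)$, and $[x,t]$ denotes the class of $(x,t)$. It carries the \emph{suspension flow} $\gamma_s[x,t]=[x,t+s]$. The \emph{phase} is the continuous map
\[
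\theta\colon \maptorus X\to\T,\qquad \theta[x,t]=t+\Z .
\]
\end{definition}

If $x$ has least period $n$, the flow orbit of $[x,0]$ is a \emph{circle of length $n$}. If $x$ is not periodic, $t\mapsto[x,t]$ is injective.

\begin{definition}
A \emph{flow equivalence} is a homeomorphism $\maptorus X\to\maptorus X'$ which carries orbits onto orbits and preserves their orientation. The flow equivalences of $\maptorus X$ under which every orbit is invariant form the group $\hporb(\maptorus X)$. The subgroup of those isotopic to the identity within this group is $\hpiso(\maptorus X)$.
\end{definition}

Suppose a flow equivalence $h$ carries the orbit of $[x,0]$ onto the orbit of $[x',0]$. In the time parameters, $h$ is then given by an increasing homeomorphism of $\R$, which we write as $t\mapsto t+b_x(t)$:
\begin{equation}\label{coords}
h[x,t]=[x',\,t+b_x(t)],\qquad t\in\R .
\end{equation}
If the two orbits are circles of the same length $\ell$, then $t\mapsto t+b_x(t)$ is a lift of an orientation-preserving homeomorphism of $\R/\ell\Z$, so $b_x$ has period $\ell$. Thus, when $h$ preserves the lengths of all circles,
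\begin{equation}\label{periodic}
\sigma^n x=x\ \Longrightarrow\ b_x(t+n)=b_x(t)\ \text{ for all } t .
\end{equation}
In particular, for $h\in\hporb(\maptorus X)$ we may take $x'=x$, and \eqref{periodic} holds. No continuity of $b_x$ in $x$ is asserted.

\begin{definition}
A subshift $X\subset\mathcal A^{\Z}$, with $\mathcal A$ finite and $\sigma$ the shift, is an \emph{SFT of memory $m$} if it contains every sequence all of whose words of length $m+1$ occur in $X$. It is \emph{irreducible} if it has a dense forward orbit.
\end{definition}

\section{Isotopy}\label{sec:isotopy}

We need two lemmas. The first produces a continuous time function, and the second turns that function into an isotopy.

\begin{lemma}\label{lift}
Let $X$ be an SFT, let $z\in X$ have a dense orbit, and let $\phi\colon\maptorus X\to\T$ be continuous. Suppose $b_x\colon\R\to\R$, $x\in X$, are continuous functions which satisfy \eqref{periodic} and
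\[
b_x(t)+\Z=\phi[x,t].
\]
Then there is a continuous $\beta\colon\maptorus X\to\R$ with $\beta[z,t]=b_z(t)$ for all $t$.
\end{lemma}

\begin{proof}
Let $m$ be a memory for $X$, and let $0<\epsilon<1/2$. By uniform continuity on $X\times[0,1]$, there is $r\ge m$ such that
\begin{equation}\label{uc}
\|\phi[x,t]-\phi[w,t]\|<\epsilon\quad\text{if $x,w$ $r$-agree and $0\le t\le1$.}
\end{equation}

Suppose $i<j$, and $\sigma^iz$ and $\sigma^jz$ $r$-agree. Then the word $z_{i-r}\cdots z_{j+r}$ has period $j-i$. Extend it to a sequence $p$ of period $j-i$, with $p_k=z_k$ for $i-r\le k\le j+r$. Each word of length $m+1$ in $p$ has an occurrence beginning at one of $i,\dots,j-1$, and so occurs in $z$. Hence $p\in X$.

For $i\le k\le j$, the points $\sigma^kz$ and $\sigma^kp$ $r$-agree. By \eqref{uc}, the function $b_z-b_p$ is therefore within $\epsilon$ of $\Z$ throughout the interval $[i,j+1]$. As it is continuous and $\epsilon<1/2$, it is within $\epsilon$ of one and the same integer throughout that interval. But $b_p(i+t)=b_p(j+t)$ by \eqref{periodic}, so
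\[
|b_z(i+t)-b_z(j+t)|<2\epsilon,\qquad 0\le t\le 1 .
\]

Since $\epsilon$ was arbitrary, $\sigma^iz\mapsto b_z(i+\cdot\,)$ is a well-defined, uniformly continuous map from the orbit of $z$ to the complete metric space $C[0,1]$. It extends continuously to $X$. That is, there is a continuous $B\colon X\times[0,1]\to\R$ with $B(\sigma^iz,t)=b_z(i+t)$. The identity $B(x,1)=B(\sigma x,0)$ holds on the orbit of $z$, hence on $X$. So $\beta[x,t]=B(x,t)$, $0\le t\le1$, defines the required function.
\end{proof}

\begin{lemma}\label{line}
Let $z\in X$ have a dense orbit, and let $\beta\colon\maptorus X\to\R$ be continuous, with $t\mapsto t+\beta[z,t]$ increasing. Put
\[
k_s(y)=\gamma_{s\beta(y)}(y),\qquad 0\le s\le1 .
\]
If $k_1$ is injective, then $k_1\in\hpiso(\maptorus X)$.
\end{lemma}

\begin{proof}
For $x\in X$ we have $k_s[x,t]=[x,u_s(t)]$, where $u_s(t)=t+s\beta[x,t]$. The function $u_1$ is increasing when $x$ is in the orbit of $z$, so by density it is nondecreasing for every $x$. It is constant on no interval, because $k_1$ is injective. Hence each $u_s=(1-s)\,\mathrm{id}+su_1$ is strictly increasing.

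Also, $u_s$ is onto because $\beta$ is bounded, and $u_s(t+n)=u_s(t)+n$ whenever $\sigma^nx=x$. So $k_s$ maps each orbit bijectively to itself, preserving orientation. By compactness the continuous bijection $k_s$ is a homeomorphism. Since $k_s(y)$ is jointly continuous in $s$ and $y$, this is an isotopy in $\hporb(\maptorus X)$ from the identity to $k_1$.
\end{proof}

\begin{theorem}[{\cite[Theorem 6.2]{bce}}]\label{main}
If $X$ is an irreducible SFT, then
\[
\hporb(\maptorus X)=\hpiso(\maptorus X).
\]
\end{theorem}

\begin{proof}
Given $h\in\hporb(\maptorus X)$, write $h[x,t]=[x,t+b_x(t)]$ as in \eqref{coords}. The change of phase $\phi=\theta\circ h-\theta$ is continuous, and $\phi[x,t]=b_x(t)+\Z$. Choose $z$ with a dense orbit, and let $\beta$ be given by Lemma \ref{lift}. The continuous maps $h$ and $y\mapsto\gamma_{\beta(y)}(y)$ agree on the dense set $\{[z,t]:t\in\R\}$, so they are equal. By Lemma \ref{line}, $h\in\hpiso(\maptorus X)$.
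\end{proof}

\begin{remark}
In the usual Liv\v{s}ic argument, errors accumulate along the orbit segment being closed up. To control their sum one needs some regularity, such as H\"older continuity or the local constancy which flow codes supply in \cite{bce}. In Lemma \ref{lift} nothing accumulates: however long the segment, $b_z-b_p$ cannot travel from one integer to another.
\end{remark}

\begin{remark}
Only two properties of $(X,\sigma)$ were used. One is the existence of a dense orbit. The other is closing: for each $\delta>0$ there is $\eta>0$ such that, if $n\ge1$ and $d(x,\sigma^nx)<\eta$, then some $p$ with $\sigma^np=p$ satisfies $d(\sigma^kx,\sigma^kp)<\delta$ for $0\le k\le n$. So Theorem \ref{main} holds for every homeomorphism of a compact metric space with these two properties, in any dimension. Neither can be dropped. The reducible SFT of \cite[Example 3.2]{bce} has the closing property, and the mixing sofic shift of \cite[Example 3.3]{bce} has a dense orbit.
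\end{remark}

\section{Equivalences preserving lengths of circles}\label{sec:conj}

The change of phase also makes sense for a map between two different mapping tori. Subtracting its lift turns the map into a conjugacy. Below, $\sigma'$ is any homeomorphism of a compact metric space $X'$, and $\gamma'$ and $\theta'$ are the flow and phase on $\maptorus X'$.

\begin{theorem}[cf.\ {\cite[Theorem 6.1]{bce}}]\label{conj}
Let $X$ be an irreducible SFT, and let $h\colon\maptorus X\to\maptorus X'$ be a flow equivalence which carries each circle to a circle of the same length. Then $h=g\circ k$, where $k\in\hpiso(\maptorus X)$ and $g[x,t]=[\psi(x),t]$ for a topological conjugacy $\psi\colon(X,\sigma)\to(X',\sigma')$.
\end{theorem}

\begin{proof}
For each $x$ choose $x'$ and $b_x$ as in \eqref{coords}; then \eqref{periodic} holds. Choose $z$ with a dense orbit, apply Lemma \ref{lift} to $\phi=\theta'\circ h-\theta$, and define continuous maps
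\[
k(y)=\gamma_{\beta(y)}(y),\qquad g(y)=\gamma'_{-\beta(y)}(h(y)).
\]
Then $g[z,t]=[z',t]$ for all $t$. By density, $g\circ\gamma_t=\gamma'_t\circ g$ and $\theta'\circ g=\theta$.

The first identity gives $g(k(y))=\gamma'_{\beta(y)}(g(y))=h(y)$. So $k$ is injective, $k\in\hpiso(\maptorus X)$ by Lemma \ref{line}, and $g=h\circ k^{-1}$ is a homeomorphism. By the second identity, $g$ restricts to a homeomorphism $\psi$ between the sets of phase zero, which are copies of $X$ and $X'$. This restriction intertwines the time one maps, which are $\sigma$ and $\sigma'$.
\end{proof}

\begin{remark}
In \cite{bce} this result is stated for flows with cross sections, in terms of the number of times a circle meets the section. Rescaling time so that all return times equal $1$ gives the form above. For minimal systems there are related criteria for a flow equivalence to be isotopic to a conjugacy, in terms of its action on cohomology; see \cite{js} and \cite[Section 4]{sy}.
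\end{remark}

\end{document}
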